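\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Non-negative intermediate curvature]{Classification of metrics with non-negative intermediate curvature up to the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


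\begin{abstract}
We classify the metrics of non-negative $m$-intermediate curvature on manifolds dominating $M^{n-m}\times\T^m$, for all $n\le7$. They are local products, except for an explicit family of warped products when $n=7$ and $m=3,4$. We assume only completeness, allow arbitrary ends, and obtain compactness as part of the conclusion.
\end{abstract}

\maketitle

\section{Introduction}

An obstruction to positive curvature usually comes with a description of the metrics of non-negative curvature. On a torus, a metric of non-negative scalar curvature is flat, by the work of Schoen and Yau \cite{SY} and of Gromov and Lawson \cite{GL}. On $M\times\mathbb S^1$ with $M$ closed, a metric of non-negative Ricci curvature is locally a product \cite{CG}. Brendle, Hirsch and Johne \cite{BHJ} connected these two obstructions by the following notion.

\begin{defn}
Let $(N^n,g)$ be a Riemannian manifold. For a subspace $W\subset T_xN$ with orthonormal basis $\{e_i\}$, put $\sigma(W)=\sum_{i<j}\Rm(e_i,e_j,e_i,e_j)$. The $m$-intermediate curvature of an $m$-plane $V\subset T_xN$ is
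\[
\C_m(V)=\sigma(T_xN)-\sigma(V^\perp).
\]
We write $\C_m\ge0$ if this is non-negative for every $x$ and $V$.
\end{defn}

Thus $\C_1$ is the Ricci curvature and $\C_{n-1}=\C_n=\frac12\scal$. Suppose that $N^n$ is closed and has a map of non-zero degree to $M^{n-m}\times\T^m$. It is shown in \cite{BHJ} that $N$ has no metric with $\C_m>0$ if $n\le7$. Chu, Kwong and Lee \cite{CKL} proved for $n\le5$ that a metric with $\C_m\ge0$ on $N$ is covered by a product $\R^m\times X$, and they expected the same for $n\le 7$. Xu \cite{Xu} extended the splitting to $n=6$. He also found warped products on $\T^3\times\mathbb S^4$ and $\T^4\times\mathbb S^3$ which have $\C_m\ge0$ and do not split; these were studied further by Labbi \cite{La}. This leaves the question of which metrics occur in these two critical cases.

For non-compact manifolds, Chen \cite{Ch} showed that no connected sum $N\#Y$ has a complete metric with $\C_m>0$, provided that $n\le5$, or that $n\le7$ and $m\in\{1,n-2,n-1\}$. In the same range, Chen and Hong \cite{CH} proved a splitting theorem for $M\times\T^{m-1}\times\R$. They also showed that their theorem fails for the five other pairs, given by $n=6,7$ and $2\le m\le n-3$.

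Our main result covers all pairs with $n\le7$, and does not assume compactness. We denote the Euclidean metric by $\delta$.

\begin{thm}\label{main}
Let $(N^n,g)$ be a complete connected manifold, where $n\le7$, and let $1\le m\le n-1$. Suppose that there are $m$ closed $1$-forms with compact support on $N$ whose wedge product is not exact. If $\C_m\ge0$, then $N$ is compact and one of the following holds.
\begin{enumerate}
\item[(i)] $(N,g)$ is isometrically covered by $(\R^m\times X,\delta+h)$, where $(X,h)$ is closed and $\Ric_h\ge0$.
\item[(ii)] $n=7$, $m\in\{3,4\}$, and the universal cover of $(N,g)$ is
\begin{equation}\label{warped}
\big(\R^m\times X,\ z^{-4/m}\,\delta+z^{2-4/m}\,h\big),
\end{equation}
where $(X,h)$ is closed, $\Ric_h>0$, and $z$ is a non-constant positive function on $\R^m$ which is periodic with respect to a lattice.
\end{enumerate}
\end{thm}

For closed $N$, the hypothesis says that some $m$ classes in $H^1(N;\R)$ have non-zero cup product. This holds if there is a map of non-zero degree to $M\times\T^m$. Xu's examples are the metrics \eqref{warped} in which $X$ is a small round sphere. The next theorem determines which pairs $(z,h)$ occur, and so completes the classification. Here $\p z$ and $\p^2z$ are the Euclidean gradient and Hessian, and $\p_Ez$ is the projection of $\p z$ to $E$.

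\begin{thm}\label{criterion}
Let $n=7$ and $m\in\{3,4\}$. The metric \eqref{warped} has $\C_m\ge0$ if and only if, for $r=1,2,3$,
\begin{equation}\label{crit}
\C_r^h(P)\ \ge\ (r-2)\,z\tr_E\p^2z-\frac2m|\p_Ez|^2+\frac{r(3-r)}2|\p z|^2
\end{equation}
at every point of $\R^m$, for all $r$-planes $E\subset\R^m$ and all $r$-planes $P$ tangent to $X$.
\end{thm}

Although the splitting fails in dimension seven, its main consequences persist. In particular, the theorem of \cite{Ch} on connected sums holds for the five remaining pairs, in spite of the examples of \cite{CH} on $\mathbb S^{n-m}\times\T^{m-1}\times\R$.

\begin{cor}\label{sum}
Let $n\le7$ and $1\le m\le n-1$. Let $N_0^n$ be a closed connected manifold with a map of non-zero degree to $M^{n-m}\times\T^m$, where $M$ is closed, and let $Y$ be any connected $n$-manifold. If $g$ is a complete metric on $N_0\#Y$ with $\C_m\ge0$, then $Y$ is compact, and there is no point at which $\C_m>0$. If moreover $\scal\equiv0$, then $g$ is Ricci flat.
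\end{cor}

\begin{cor}\label{low}
In Theorem \ref{main}, suppose that $n-m\le3$. Then the universal cover of $N$ is diffeomorphic to $\R^n$, $\mathbb S^2\times\R^{n-2}$ or $\mathbb S^3\times\R^{n-3}$.
\end{cor}

When $n\ge8$ and $3\le m\le n-3$, there are metrics with $\C_m>0$ on $\mathbb S^{n-m}\times\T^m$ by \cite{Xu}, so no such classification is possible. We do not treat $n\ge8$ with $m\in\{2,n-2,n-1\}$. There our proof lacks only the regularity of minimizing hypersurfaces; see \cite{BW,BZ} for methods which handle singularities in the case of scalar curvature.

The proof is an induction for a weighted form of $\C_m$. The inductive step is an exact version of the inequalities of \cite{BHJ} and of the recursion theorem of \cite{CH}. We combine it with foliations by hypersurfaces of constant weighted mean curvature, as in \cite{BBN,Zh,CKL,Xu}. In the critical cases the leaves need not be totally geodesic, and the main point is to show that their warped product structures fit together. For this we follow weighted harmonic forms from leaf to leaf.

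The induction starts with a splitting theorem under a spectral Ricci bound, which can lie outside the range of the theorems in \cite{APX,CMMR}. It uses the weighted geodesics of Shen and Ye \cite{ShY}, weighted Busemann functions as in Hong and Wang \cite{HW}, and a comparison argument of the type introduced by Wylie \cite{Wy}. For closed manifolds the critical constant appears in work of Bour and Carron \cite{BC}. See also \cite{MP,SWZ} for recent warped splitting theorems.

In Section 2 we state the weighted theorem and make the local computations. Section 3 starts the induction. In Section 4 we construct the foliation, and in Section 5 we finish the induction and prove the results above.

\section{Weighted intermediate curvature}

Fix an integer $k\ge1$ and a real number $m\ge1$ such that
\[
D:=2-(m-2)(k-2)\ge0,\qquad\text{and put}\qquad \mu=\frac{m-1}{k}.
\]
With $n=m+k$, this is the condition $n(m-2)\le m^2-2$ of \cite{BHJ}. If $D=0$, then $k\ge3$, $m>2$ and $\mu=\frac{m-2}2$.

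Let $1\le p\le m$ be an integer and let $s=m-p$. A \emph{weighted manifold of order $p$} is a Riemannian manifold $(N^{p+k},g)$ with a smooth function $\vp$. For a $p$-plane $V$ we define
\[
Q(V)=\C_p(V)-s\Delta\vp-\frac{s(s+1)}2|\nabla\vp|^2 .
\]
If $s=0$, then $Q=\C_m$ and $\vp$ plays no role. In general, $Q\ge0$ means that $v=e^{(s+1)\vp/2}$ satisfies the spectral inequality $-\frac{2s}{s+1}\Delta v+\C_pv\ge0$ used in \cite{CH}.

\begin{defn}
A weighted manifold of order $p$ is \emph{essential} if it is connected and oriented, and there are compactly supported closed forms $\alpha_1,\dots,\alpha_p$ of degree $1$ and $\Omega$ of degree $k$ with $\int_N\alpha_1\wedge\dots\wedge\alpha_p\wedge\Omega\ne0$.

It is a \emph{model} if it is closed and connected, $\vp$ is constant in case $D>0$, and there are closed $1$-forms $\beta_1,\dots,\beta_p$ on $N$ with the following property. Every point has a neighborhood $U\times Y$, $U\subset\R^p$, on which
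\begin{equation}\label{model}
\beta_i=dx_i,\qquad \vp=\vp(x),\qquad g=e^{2\vp}\delta+e^{-2\mu\vp}h,
\end{equation}
where $h$ is a metric on $Y$. We call $\R^p$ the horizontal space and $TY$ the vertical space.
\end{defn}

\begin{thm}\label{weighted}
Let $(N,g,\vp)$ be a complete essential weighted manifold of order $p$ with $Q\ge0$. Assume that $p=1$ or $p+k\le7$. Then it is a model, after a suitable choice of $\vp$ if $s=0$.
\end{thm}

We first compute the curvature of \eqref{model}. If $\vp$ is constant, then $Q$ vanishes on the horizontal space. On a plane spanned by $p-1$ horizontal vectors and a vertical unit vector $y$, it equals $\Ric(y,y)$. The other case is as follows.

\begin{lma}\label{curv}
Let $D=0$, let $g$ be as in \eqref{model}, and put $z=e^{-m\vp/2}$. Then $Q$ vanishes on the horizontal space. Moreover, $Q\ge0$ if and only if \eqref{crit} holds for all $1\le r\le\min\{p,k\}$ and all $r$-planes $E\subset\R^p$ and $P\subset TY$.
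\end{lma}

\begin{proof}
Put $\theta=2/m$. Then $g=z^{-2\theta}\delta+z^{2-2\theta}h$, and
\[
(k-1)(1-\theta)=1,\qquad k(1-\theta)=(m-1)\theta .
\]
Let $\e,\e'\in\R^p$ be $\delta$-orthonormal and let $y,y'$ be vertical. The formulas for conformal and warped metrics give the sectional curvatures
\begin{align*}
e^{-2\mu\vp}K(\e,\e')&=\theta z(z_{\e\e}+z_{\e'\e'})-\theta(1-\theta)(z_\e^2+z_{\e'}^2)-\theta^2|\p z|^2,\\
e^{-2\mu\vp}K(\e,y)&=-(1-\theta)zz_{\e\e}-\theta(1-\theta)z_\e^2+\theta(1-\theta)|\p z|^2,\\
e^{-2\mu\vp}K(y,y')&=K_h(y,y')-(1-\theta)^2|\p z|^2 .
\end{align*}
Summing, we obtain
\[
e^{-2\mu\vp}\C_p(\R^p)=-s\theta z\Delta_\delta z+\tfrac12s(p-1)\theta^2|\p z|^2 .
\]
Since $\Delta_g\vp=e^{-2\vp}(\Delta_\delta\vp-(s+1)|\p\vp|^2)$, the right hand side also equals $e^{-2\mu\vp}\big(s\Delta_g\vp+\frac{s(s+1)}2|\nabla\vp|^2\big)$. Hence $Q(\R^p)=0$, and so $Q(V)=\sigma(TY)-\sigma(V^\perp)$ for every $V$.

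Suppose first that $V^\perp=E\oplus P^\perp$, where $P^\perp$ is the complement of $P$ in $TY$. The same formulas give
\[
e^{-2\mu\vp}Q(V)=\C_r^h(P)-(r-2)z\tr_E\p^2z+\theta|\p_Ez|^2-\frac{r(3-r)}2|\p z|^2 .
\]
This shows that \eqref{crit} is necessary.

For general $V$, diagonalize on $V^\perp$ the squared length of the vertical projection. This gives an orthonormal basis $w_i=\cos t_i\,y_i+\sin t_i\,\e_i$ of $V^\perp$. Here the $y_i$ are an orthonormal basis of $TY$, and the $\e_i$ with $\sin t_i\ne0$ are horizontal and orthonormal. In a warped product, the components of $\Rm$ with an odd number of vertical entries vanish, $\Rm(y,y',\e,\e')=0$, and $\Rm(y,\e,y',\e')$ is a multiple of $\langle y,y'\rangle$. So the expansion of $\Rm(w_i,w_j,w_i,w_j)$ has no cross terms. It follows that $\sigma(V^\perp)$ is a convex combination of the values of $\sigma$ on the planes obtained by replacing each $w_i$ with $y_i$ or $\e_i$, with weights $\cos^2t_i$ and $\sin^2t_i$. Thus \eqref{crit} is sufficient.
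\end{proof}

\begin{lma}\label{structure}
Let $(N,g,\vp)$ be a model of order $p$ with $Q\ge0$.
\begin{enumerate}
\item[(a)] If $\vp$ is constant, then $\Ric_g\ge0$. Otherwise the universal cover is $\R^p\times X$ with the metric \eqref{model}, where $X$ is closed, $\Ric_h>0$, and $\vp$ is periodic with respect to a lattice.
\item[(b)] Given a $p$-dimensional subspace of $H^1(N;\R)$, the $\beta_i$ can be chosen so that their classes span it. They satisfy $\dv(e^{(s+1)\vp}\beta_i)=0$.
\end{enumerate}
\end{lma}

\begin{proof}
The equation in (b) follows from \eqref{model}, since the volume form is $e^{(1-s)\vp}dx\,d\mathrm{vol}_h$. If $\vp$ is constant, then $\Ric_g\ge0$ by the remark before Lemma \ref{curv}. All harmonic $1$-forms are then parallel, and (b) follows.

Suppose that $\vp$ is not constant, so that $D=0$. The horizontal and vertical distributions are parallel for $e^{2\mu\vp}g$. By de Rham's theorem, the universal cover is $\R^p\times X$ with the metric \eqref{model}. Deck transformations preserve the $\beta_i$, so they act on $\R^p$ by translations. As $N$ is closed, $|\p z|$ attains a positive maximum. Apply \eqref{crit} at such a point of $\R^p$, with $r=1$ and $E$ spanned by $\p z$. There $\tr_E\p^2z=0$, and therefore
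\[
\Ric_h\ge\Big(1-\frac2m\Big)\max|\p z|^2\,h>0 .
\]
So $X$ is closed. Hence $\pi_1(N)$ acts on $\R^p$ with finite kernel, as a lattice of translations. In particular, the classes of the $\beta_i$ span all of $H^1(N;\R)$.
\end{proof}

We turn to hypersurfaces. Let $\Sigma\subset N$ have unit normal $\nu$, second fundamental form $A=\nabla\nu$ and mean curvature $H=\tr A$. The first variation of the weighted area $\int_\Sigma e^{s\vp}$ is given by $\tilde H=H+s\vp_\nu$. Under a normal variation with speed $v$ we have $\p_t\tilde H=Lv$, where
\[
Lv=-\Delta_\Sigma v-s\langle\nabla^\Sigma\vp,\nabla^\Sigma v\rangle-\big(|A|^2+\Ric(\nu,\nu)-s\nabla^2\vp(\nu,\nu)\big)v .
\]
Let $p\ge2$ and $w\in C^\infty(\Sigma)$. We make $\Sigma$ a weighted manifold of order $p-1$ by setting
\begin{equation}\label{phiprime}
\vp'=\frac{s\vp+w}{s+1},
\end{equation}
and we denote its curvature by $Q'$. The parameter $s$ becomes $s+1$, while $m$, $k$, $\mu$ and $D$ are unchanged.

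\begin{lma}\label{descent}
Let $T_x\Sigma=V'\oplus W$ be an orthogonal splitting with $\dim W=k$. Denote the blocks of $A$ by $A_{V'}$, $A_{V'W}$ and $A_W$, and put
\[
a=\frac{\tr A_W}{k},\qquad b=\frac{\tilde H-ka}{m-1}.
\]
Then
\[
Q'(V')=Q(V'\oplus\R\nu)+e^{-w}Le^w+\mathcal S+\frac{m\tilde H^2}{2(m-1)}-\frac{ka\tilde H}{m-1},
\]
where
\begin{align*}
\mathcal S={}&\frac{s}{2(s+1)}|\nabla^\Sigma(\vp-w)|^2+\frac s2(\vp_\nu-b)^2+\frac12|A_{V'}-bg|^2\\
&+|A_{V'W}|^2+|A_W-ag|^2+\frac{kD}{2(m-1)}a^2\ \ge0 .
\end{align*}
\end{lma}

\begin{proof}
The Gauss equation gives
\[
\C^\Sigma_{p-1}(V')=\C_p(V'\oplus\R\nu)-\Ric(\nu,\nu)+\tfrac12(H^2-|A|^2)-\tfrac12(k^2a^2-|A_W|^2).
\]
Since $\Delta\vp=\Delta_\Sigma\vp+H\vp_\nu+\nabla^2\vp(\nu,\nu)$, we also have
\begin{align*}
-\Delta_\Sigma(s\vp+w)-\Ric(\nu,\nu)={}&e^{-w}Le^w+|\nabla^\Sigma w|^2+s\langle\nabla^\Sigma\vp,\nabla^\Sigma w\rangle\\
&+|A|^2-s\Delta\vp+sH\vp_\nu .
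\end{align*}
Insert both formulas in $Q'(V')-Q(V'\oplus\R\nu)-e^{-w}Le^w$. The terms containing tangential gradients are
\[
\frac{s(s+1)}2|\nabla^\Sigma\vp|^2+|\nabla^\Sigma w|^2+s\langle\nabla^\Sigma\vp,\nabla^\Sigma w\rangle-\frac{s+2}{2(s+1)}|\nabla^\Sigma(s\vp+w)|^2,
\]
and their sum is the first term of $\mathcal S$. The other terms add up to
\[
\tfrac12\tilde H^2+\tfrac12\big(s\vp_\nu^2+|A_{V'}|^2\big)+|A_{V'W}|^2+|A_W|^2-\tfrac12k^2a^2 .
\]
Now $s\vp_\nu+\tr A_{V'}=(m-1)b$ and $s+(p-1)=m-1$. Hence
\[
s\vp_\nu^2+|A_{V'}|^2=s(\vp_\nu-b)^2+|A_{V'}-bg|^2+(m-1)b^2 .
\]
It remains to use $|A_W|^2=|A_W-ag|^2+ka^2$ and the definition of $b$.
\end{proof}

\section{Weighted manifolds of order one}

In this section $p=1$, so that $s=m-1$. We put $f=s\vp$, and we take $\vp=0$ if $s=0$.

\begin{lma}\label{riccati}
Let $u$ be a smooth function on an open set with $|\nabla u|=e^f$. Put $\nu=e^{-f}\nabla u$. Then the level sets of $u$ satisfy $\tilde H=e^{-f}\Delta u$ and
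\begin{equation}\label{ric}
\begin{split}
-\p_\nu\tilde H={}&Q(\nu)+|\mathring A|^2+\frac{s(s+1)}2|\nabla^\top\vp|^2+\frac{sD}{2k}\vp_\nu^2\\
&+\frac{\tilde H^2}{k}+\Big(1-\frac2k\Big)f_\nu\tilde H .
\end{split}
\end{equation}
Here $\mathring A$ is the trace-free part of $A$ and $\nabla^\top$ is the gradient along the level sets. If $Q\ge0$ and $\kappa=\max\{0,1-\frac2k\}$, then
\begin{equation}\label{ric2}
\p_\nu\big(e^{\kappa f}\tilde H\big)\le-\frac{e^{-\kappa f}}{k+1}\big(e^{\kappa f}\tilde H\big)^2 .
\end{equation}
\end{lma}

\begin{proof}
We have $\nabla^2u(\nu,\cdot)=e^fdf$, and $\nabla^2u=e^fA$ on $\nu^\perp$. Thus $\Delta u=e^f\tilde H$, and Bochner's formula becomes
\[
\Delta f+f_\nu^2=|A|^2+\p_\nu\tilde H+f_\nu\tilde H+\Ric(\nu,\nu).
\]
Substituting $|A|^2=|\mathring A|^2+\frac1k(\tilde H-f_\nu)^2$ and the definition of $Q$ gives \eqref{ric}. For $k\ge2$, \eqref{ric2} follows at once. For $k=1$ we have $D=s+1$, and the last three terms of \eqref{ric} sum to at least $\frac12f_\nu^2+\tilde H^2-f_\nu\tilde H\ge\frac12\tilde H^2$.
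\end{proof}

\begin{prop}\label{base}
Theorem \ref{weighted} holds for $p=1$.
\end{prop}

\begin{proof}
The form $\alpha_1$ is not exact, and $H^1_c(N;\R)$ is spanned by integral classes. So there is a smooth map $N\to\R/\mathbb Z$ which vanishes outside a compact set and is not null-homotopic. It lifts to a function $\tau$ on a connected infinite cyclic cover $\hat N$. The deck group has a generator $\Phi$ with $\tau\circ\Phi=\tau+\ell$, where $\ell$ is a positive integer. The sets
\[
S_i=\tau^{-1}\big(i\ell+\tfrac12\big)=\Phi^i(S_0)
\]
are compact and non-empty.

Let $d$ be the distance on $\hat N$ defined by $e^{2f}g$. This metric need not be complete. In Step 1, geodesics refer to this metric, while $dr$ denotes arclength for $g$. Fix $o\in\hat N$. A locally uniform limit of $d(\cdot,S_i)-d(o,S_i)$ along a sequence $i\to+\infty$ will be called a \emph{forward function}. \emph{Backward functions} are defined using $i\to-\infty$. Both exist by the Arzel\`a--Ascoli theorem, and they are $1$-Lipschitz for $d$.

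\medskip
\noindent\emph{Step 1: forward and backward functions are superharmonic in the barrier sense.}
By symmetry, it suffices to consider a forward function $u$. On a small geodesic sphere of radius $t$ about any point $y$, the minimum of $u$ is $u(y)-t$, because the same is true of $d(\cdot,S_i)$ for large $i$. A unit speed curve along which $u$ decreases at unit rate is minimizing. Hence there is an inextendible minimizing geodesic $\gamma:[0,t_*)\to\hat N$ with $\gamma(0)=y$ and $u(\gamma(t))=u(y)-t$. We claim that
\begin{equation}\label{infinite}
\int_\gamma e^{-\kappa f}\,dr=\infty .
\end{equation}

If $t_*<\infty$, then $\gamma$ leaves every compact set. It therefore has infinite $g$-length, since $g$ is complete. But $\int_\gamma e^f\,dr=t_*$ is finite. So the part of $\gamma$ where $f\le0$ has infinite $g$-length, which gives \eqref{infinite}.

If $t_*=\infty$, then $u\to-\infty$ along $\gamma$. On $\{\tau\le i\ell+\frac12\}$ we have $u\ge\min_{S_i}u$, because a path from this set to $S_j$, $j>i$, meets $S_i$. Thus $\gamma$ crosses $S_i$ for all large $i$. The distance from $S_i$ to $S_{i+1}$ in the metric $e^{-2\kappa f}g$ is positive and independent of $i$. Again \eqref{infinite} follows.

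Now let $q=\gamma(t)$, where $0<t<t_*$. Since $\gamma$ minimizes beyond $q$, no point of $\gamma([0,t))$ is conjugate to $q$. The lengths of the nearby geodesics from $q$ therefore define a smooth function $\varrho\ge d(q,\cdot)$ near $\gamma([0,t))$, with $|\nabla\varrho|=e^f$ and $\varrho(y)=t$. We have $u\le u(q)+\varrho$, with equality at $y$. Integrating \eqref{ric2} from $q$ to $y$ gives
\[
\Delta\varrho(y)\le(k+1)\,e^{(1-\kappa)f(y)}\Big(\int_{\gamma|_{[0,t]}}e^{-\kappa f}\,dr\Big)^{-1}.
\]
By \eqref{infinite}, the right hand side tends to $0$ as $t\to t_*$.

\medskip
\noindent\emph{Step 2: a harmonic function.}
Let $u$ be a forward function and $u^-$ a backward function. For $i,j>0$, every path from $S_{-j}$ to $S_i$ meets $S_0$. Hence $d(\cdot,S_i)+d(\cdot,S_{-j})$ is bounded below by its minimum on $S_0$. As $S_0$ is compact, $u+u^-$ attains its global minimum there.

By Calabi's strong maximum principle for barriers \cite{Ca}, $u+u^-$ is constant. So $u$ is both superharmonic and subharmonic in the barrier sense. It is therefore smooth and harmonic, as in \cite{EH}. The geodesics of Step 1 show that $|\nabla u|=e^f$. Up to a constant, $u\circ\Phi$ is also a forward function. So $u\circ\Phi+u^-$ is constant too, and $u\circ\Phi=u+c$ for some $c\in\R$.

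\medskip
\noindent\emph{Step 3: the splitting.}
In \eqref{ric} we now have $\tilde H=0$. Hence $\mathring A=0$ and $\nabla^\top\vp=0$, and $\vp$ is constant if $D>0$. It follows that $\nu^\flat=e^{-f}du$ is closed, that $\nabla_\nu\nu=0$, and that $A=-\mu\vp_\nu g$ on $\nu^\perp$.

The flow of $\nu$ is complete and preserves $\nu^\flat$, so it permutes the components of the level sets of $u$. The sets swept out by two such components are open, and are equal or disjoint. Thus a single component $X$ sweeps out $\hat N$. Since $u$ increases strictly along the flow, we obtain
\[
\hat N=\R\times X,\qquad g=dr^2+e^{-2\mu\vp(r)}h .
\]

The compact set $S_0$ separates $\hat N$ into two parts, neither of which has compact closure. If $X$ were non-compact, then $\R\times X$ would have only one end. So $X$ is compact. Consequently $c\ne0$, since the orbit of $o$ cannot lie in a compact level set. The compact set $u^{-1}([0,|c|])$ then projects onto $N$. Finally, $\beta_1=e^{-\vp}dr$ descends to $N$ and gives \eqref{model}.
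\end{proof}

\section{Foliation of $N$ under $Q\ge0$}

Let $p\ge2$ and $p+k\le7$, and assume Theorem \ref{weighted} for order $p-1$. Let $(N,g,\vp)$ be complete and essential of order $p$, with $Q\ge0$. Put
\[
\eta=\alpha_2\wedge\dots\wedge\alpha_p\wedge\Omega .
\]
A connected, oriented, properly embedded hypersurface $\Sigma$ with $\int_\Sigma\eta\ne0$ is complete and essential of order $p-1$. By the induction hypothesis and Section 2, we have the following fact for any $w$ in \eqref{phiprime}:
\begin{equation}\label{IH}
\text{if $Q'\ge0$, then $\Sigma$ is a model, and $Q'$ vanishes on the horizontal spaces.}
\end{equation}

Area and mass are always weighted by $e^{s\vp}$. They are thus the usual area and mass for a conformal metric. A locally integral cycle $T$ of codimension one will be called \emph{minimizing} if its mass cannot be decreased by adding the boundary of a compactly supported integral current.

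We use the standard theory in ambient dimension at most seven \cite[\S\S27, 34, 37]{Si}. The support of a minimizing cycle is a smooth properly embedded hypersurface, and the cycle is the sum of the oriented components with positive integer multiplicities. Cycles of bounded mass which minimize in an exhausting sequence of open sets subconverge to a minimizing cycle. The convergence is locally smooth, with as many sheets as the multiplicity of the limit.

\begin{lma}\label{component}
If $T$ is minimizing and $T(\eta)\ne0$, then its support has a compact component $\Sigma$ with $\int_\Sigma\eta\ne0$.
\end{lma}

\begin{proof}
Some component $\Sigma$ has $\int_\Sigma\eta\ne0$. It is two-sided and stable, with $\tilde H=0$. So there is a function $w$ with $Le^w\ge0$: we take a first eigenfunction if $\Sigma$ is compact, and use \cite[Theorem 1]{FS} otherwise. Lemma \ref{descent} gives $Q'\ge0$, and $\Sigma$ is compact by \eqref{IH}.
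\end{proof}

Since $\int_N\alpha_1\wedge\eta\ne0$, the form $\eta$ is not exact. Hence there is a compactly supported integral cycle $S$ with $S(\eta)\ne0$. Minimize mass in the homology class of $S$ in each domain of a smooth compact exhaustion, and pass to a limit $T$. As $\eta$ is closed and has compact support, $T(\eta)=S(\eta)$.

Let $\Sigma_0$ be a component given by Lemma \ref{component}. It has least mass in its own homology class, since otherwise we could decrease the mass of $T$. Denote its area by $\mathcal A$. Let $\M$ be the set of closed, connected, oriented, embedded hypersurfaces which are homologous to $\Sigma_0$ and have area $\mathcal A$.

\begin{lma}\label{local}
Every $\Sigma\in\M$ has a neighborhood which is smoothly foliated by graphs $\Sigma_t\in\M$ over $\Sigma$.
\end{lma}

\begin{proof}
The first eigenvalue of $L$ on $\Sigma$ is non-negative. If it were positive, Lemma \ref{descent} would give $Q'>0$, contrary to \eqref{IH}. So the kernel of $L$ is spanned by a positive function. As $L$ is self-adjoint for the weighted measure, the constant $1$ is not in its range. Therefore
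\[
(v,c)\longmapsto\Big(Lv-c,\ \int_\Sigma v\Big)
\]
is an isomorphism of $C^{2,\alpha}\times\R$ onto $C^{0,\alpha}\times\R$.

By the inverse function theorem there are functions $v_t$, with $v_0=0$ and $\int_\Sigma v_t=t$, whose normal graphs $\Sigma_t$ have constant $\tilde H=c(t)$. The function $\p_tv_t|_{t=0}$ lies in the kernel of $L$ and is positive. So the $\Sigma_t$ foliate a neighborhood of $\Sigma$ for small $|t|$.

Let $e^w$ be the normal speed of this foliation. Then $Le^w=c'(t)$ on $\Sigma_t$. The functions $A$ and $w$ are bounded for small $|t|$, so Lemma \ref{descent} gives a constant $C$ such that
\[
Q'\ge e^{-w}\big(c'(t)-C|c(t)|\big)\qquad\text{on }\Sigma_t .
\]
By \eqref{IH}, $Q'$ cannot be positive everywhere. Hence $c'\le C|c|$. Since $c(0)=0$, Gronwall's inequality yields $c\le0$ for $t\ge0$ and $c\ge0$ for $t\le0$.

The derivative of the area of $\Sigma_t$ is $c(t)\int_{\Sigma_t}e^{s\vp+w}$. So this area is at most $\mathcal A$, and by minimality it equals $\mathcal A$.
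\end{proof}

\begin{prop}\label{foliation}
$N$ is compact, and the members of $\M$ are the leaves of a smooth foliation of $N$.
\end{prop}

\begin{proof}
We first show that $\M$ is compact in the smooth topology. A sequence $\Sigma_j\in\M$ subconverges to a minimizing cycle $T$ with $T(\eta)=\int_{\Sigma_0}\eta\ne0$. By Lemma \ref{component}, the support of $T$ has a compact component $\Sigma$. Near $\Sigma$, the hypersurface $\Sigma_j$ consists of sheets converging smoothly to $\Sigma$. These sheets are ordered, because $\Sigma$ is two-sided and $\Sigma_j$ is embedded. So they are global graphs over $\Sigma$. Being connected, $\Sigma_j$ is a single graph. Hence $\Sigma\in\M$ and $\Sigma_j\to\Sigma$.

It follows that the union of the members of $\M$ is compact. It is also open by Lemma \ref{local}, so it equals $N$.

It remains to show that distinct members are disjoint. A cycle homologous to $2\Sigma_0$ has the form $2\Sigma_0+\p\chi$, where $\chi$ is an integer-valued $BV$ function, regarded as a top-dimensional current. It is the sum of the cycles $\Sigma_0+\p\lfloor\chi/2\rfloor$ and $\Sigma_0+\p\lceil\chi/2\rceil$. Locally these three cycles are $\p\psi$, $\p\lfloor\psi/2\rfloor$ and $\p\lceil\psi/2\rceil$ for an integer-valued function $\psi$. By the coarea formula, the mass of the first is the sum of the masses of the other two. So it is at least $2\mathcal A$.

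Thus, for $\Sigma,\Sigma'\in\M$, the cycle $\Sigma+\Sigma'$ is minimizing and has mass exactly $2\mathcal A$. There is no cancellation, so its support is $\Sigma\cup\Sigma'$. This support is a smooth embedded hypersurface, and hence $\Sigma$ and $\Sigma'$ are equal or disjoint.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{weighted}]
By Proposition \ref{base} and induction, we may assume that we are in the setting of Section 4. The normal flow of the foliation identifies a neighborhood of any leaf $\Sigma$ with $(-\e,\e)\times\Sigma$, so that
\[
g=e^{2w}dt^2+g_t,\qquad \p_tg_t=2e^wA .
\]
All leaves have $\tilde H=0$, and so $Le^w=0$. Define $\vp'$ by \eqref{phiprime}. By Lemma \ref{descent} and \eqref{IH}, each $(\Sigma,g_t,\vp')$ is a model of order $p-1$ with $Q'\ge0$.

The classes of $\alpha_2,\dots,\alpha_p$ in $H^1(\Sigma;\R)$ are linearly independent, since $\int_\Sigma\eta\ne0$. For $2\le i\le p$, let $\beta_i(t)$ be the unique representative of $[\alpha_i|_\Sigma]$ such that
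\begin{equation}\label{harm}
\int_\Sigma e^{(s+2)\vp'}\langle\beta_i,d\chi\rangle_{g_t}\,d\mathrm{vol}_{g_t}=0\qquad\text{for all }\chi\in C^\infty(\Sigma).
\end{equation}
It depends smoothly on $t$, and $\p_t\beta_i=d\xi_i$ for some functions $\xi_i$. By Lemma \ref{structure}(b), constant linear combinations of the $\beta_i(t)$ define a model structure on $(\Sigma,g_t,\vp')$. In particular
\begin{equation}\label{gram}
\langle\beta_i,\beta_j\rangle=e^{-2\vp'}G_{ij}(t),
\end{equation}
where $G(t)$ is a positive definite matrix which is constant on $\Sigma$.

Let $V'$ and $W$ be the horizontal and vertical spaces of this structure. Since $Q'(V')=0$, we have $\mathcal S=0$ in Lemma \ref{descent}. This means that
\begin{equation}\label{equal}
\begin{gathered}
A=b\,g|_{V'}-\mu b\,g|_W,\qquad Db=0,\\
s(\vp_\nu-b)=0,\qquad s\nabla^\Sigma(\vp-w)=0 .
\end{gathered}
\end{equation}
In particular $H=-sb$, and $w-\vp'$ is constant on each leaf. If $s>0$, then $\vp-\vp'$ is also constant on each leaf.

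\medskip
\noindent\emph{Step 1: the function $\zeta=e^wb-\p_t\vp'$ is constant on each leaf.}
Fix $t$, and change the $\beta_i$ by a constant matrix so that $G(t)$ is the identity. Let $\p_i$ be the horizontal vector fields dual to the $\beta_i$. They are globally defined on $\Sigma$ and commute. Differentiating \eqref{gram} in $t$ and using \eqref{equal}, we find
\begin{equation}\label{killing}
\p_j\xi_i+\p_i\xi_j=G'_{ij}+2\zeta\delta_{ij}.
\end{equation}

If $s>0$, then $\zeta=\p_t(\vp-\vp')$ is constant on the leaf. If $D>0$, then $b=0$ and $\vp'$ is constant on each leaf, so the same is true.

In the remaining case $s=0$ and $D=0$, we have $p=m\ge3$. By \eqref{model}, the $\p_i$ preserve the volume form of $\Sigma$. Let $B$ be the trace-free part of the left hand side of \eqref{killing}. It is constant on $\Sigma$ by \eqref{killing}, and its integral is zero. Hence $B=0$. Integration by parts now gives
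\[
0=\int_\Sigma|B|^2=2\int_\Sigma\sum_{i,j}(\p_j\xi_i)^2+\Big(2-\frac4{p-1}\Big)\int_\Sigma\Big(\sum_i\p_i\xi_i\Big)^2 .
\]
As $p\ge3$, all $\p_j\xi_i$ vanish. By \eqref{killing}, $\zeta$ is constant on the leaf.

\medskip
\noindent\emph{Step 2: the $\beta_i$ do not depend on $t$.}
The vector dual to $\beta_i$ lies in $V'$, where $A$ has eigenvalue $b$. Also $\p_td\mathrm{vol}_{g_t}=-se^wb\,d\mathrm{vol}_{g_t}$. So the $t$-derivative of \eqref{harm} is
\[
\int_\Sigma e^{(s+2)\vp'}\big\langle d\xi_i-(s+2)\zeta\beta_i,\,d\chi\big\rangle\,d\mathrm{vol}_{g_t}=0 .
\]
The term containing $\zeta$ vanishes by Step 1 and \eqref{harm}. Taking $\chi=\xi_i$ gives $d\xi_i=0$. Hence the $\beta_i$ and their common kernel $W$ are independent of $t$, and \eqref{killing} yields $G'=-2\zeta G$.

\medskip
\noindent\emph{Step 3: the metric.}
Normalize $G(0)$ to be the identity, and put $\bar\vp=\vp'+\int_0^t\zeta$. Then
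\[
\p_t\bar\vp=e^wb,\qquad\langle\beta_i,\beta_j\rangle=e^{-2\bar\vp}\delta_{ij},
\]
and $\bar\vp$ is constant along $W$. The vertical part of $g_t$ is $g_t^W=g_t-e^{2\bar\vp}\sum_{i\ge2}\beta_i^2$. By \eqref{equal} it satisfies $\p_tg_t^W=-2\mu(\p_t\bar\vp)\,g_t^W$. Thus $e^{2\mu\bar\vp}g^W_t$ is independent of $t$. Locally it is the metric $h$ of the model structure at $t=0$.

Since $w-\bar\vp$ depends only on $t$, the form $\beta_1=e^{-\bar\vp}\nu^\flat=e^{w-\bar\vp}dt$ is closed. Altogether,
\[
g=e^{2\bar\vp}\sum_{i=1}^p\beta_i^2+e^{-2\mu\bar\vp}h ,
\]
which is \eqref{model} for $\bar\vp$. If $D>0$, then $\bar\vp$ is constant. If $s>0$, then $\vp-\bar\vp$ is constant on the leaves and has zero $t$-derivative, so it is constant.

Finally, a change of the parameter $t$ alters $\vp'$ only by a constant on each leaf, and this does not affect \eqref{harm}. So the representatives $\beta_2,\dots,\beta_p$ of the original classes, extended by $\beta_i(\nu)=0$, are globally defined on $N$. They are closed by Step 2. Locally their Gram matrix is $e^{-2\bar\vp}$ times a constant matrix. As $N$ is connected, it is globally a positive function times a constant matrix.

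We may therefore choose $\bar\vp$ globally, with $\bar\vp=\vp$ if $s>0$, and normalize $\beta_2,\dots,\beta_p$ by one constant matrix. Then $\beta_1=e^{-\bar\vp}\nu^\flat$ is also globally defined. Since $N$ is compact, it is a model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A finite covering is proper and induces an injection on real cohomology. So we may assume that $N$ is oriented. By Poincar\'e duality, the non-exact product $\alpha_1\wedge\dots\wedge\alpha_m$ pairs non-trivially with a compactly supported closed form $\Omega$. Thus $N$ is essential of order $p=m$, with $k=n-m$ and $s=0$.

For $n\le7$ we have $D\ge0$, with equality exactly when $(m,k)$ is $(3,4)$ or $(4,3)$. By Theorem \ref{weighted}, $N$ is a model, and in particular it is compact. If $\vp$ is not constant, then Lemma \ref{structure}(a) gives (ii), with $z=e^{-m\vp/2}$.

If $\vp$ is constant, then $\Ric_g\ge0$ and $b_1(N)\ge m$. Choose $m$ linearly independent harmonic $1$-forms with integral periods. They are parallel and define a submersion $N\to\T^m$. A component of the covering of $N$ induced by $\R^m\to\T^m$ is the Riemannian product of $\R^m$ and a closed manifold. This gives (i).
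\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Apply Lemma \ref{curv} with $p=m$, and note that $\min\{m,k\}=3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sum}]
Pull back to $N_0$ the coordinate $1$-forms of $\T^m$ and a volume form of $M$. After subtracting exact forms, we may assume that they all vanish near the ball used in the connected sum. Extend them by zero to $N_0\#Y$. Their product has non-zero integral, so the product of the $1$-forms is not exact.

By Theorem \ref{main}, $Y$ is compact. In both cases of the theorem, $\C_m$ vanishes on the planes tangent to $\R^m$. In case (ii), at a critical point of $z$ we therefore have
\[
\scal_g=2\sigma(TX)=z^{4/m-2}\,\scal_h>0 .
\]
So if $\scal\equiv0$, we are in case (i), and $\Ric\ge0$ forces $\Ric\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{low}]
In both cases $X$ is closed, has dimension at most three, and has $\Ric_h\ge0$. Its universal cover is therefore diffeomorphic to a Euclidean space, $\mathbb S^2$, $\mathbb S^2\times\R$ or $\mathbb S^3$. This follows from the Gauss--Bonnet theorem and from Hamilton's theorem \cite[Theorem 1.2]{Ha}.
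\end{proof}

\begin{rem}
In Theorem \ref{main} it is not enough that the wedge product be non-zero in $H^m_c(N;\R)$. Let $n=7$ and $m\in\{3,4\}$. Take a positive function $z$ on $\T^m\setminus\{0\}$ which equals $|x|^{m/2}$ near the puncture. The right hand side of \eqref{crit} is then bounded. By Lemma \ref{curv}, if $X$ is a small round sphere, the metric \eqref{warped} on the non-compact manifold $(\T^m\setminus\{0\})\times X$ has $\C_m\ge0$. It is complete, since $z^{-4/m}\delta=|x|^{-2}\delta$ near the puncture. The forms $dx_i$ have compactly supported representatives, and their product is non-zero in $H^m_c$.
\end{rem}

\end{document}
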